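\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Nb}{Nb}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\poly}{poly}

\begin{document}
\title{Fully-Dynamic Clustering via Nearest-Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maintaining a $k$-median or $k$-means solution under insertions and deletions takes $\tilde\Theta(k)$ time per update in general metrics, and less in Euclidean space. We show that in every metric space the update time is governed by approximate nearest-neighbor (ANN) search. Given any dynamic $c$-ANN data structure as a black box, we maintain a $\poly(c)$-approximate solution with polylogarithmically many ANN operations per update, on sets of $\tO(k)$ points. The bound is worst-case, the recourse is polylogarithmic, and the adversary may be adaptive. Conversely, every dynamic clustering algorithm estimates nearest-neighbor distances. At the price of a factor $k^\delta$, even a static ANN structure is enough.

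For Euclidean $k$-means in any dimension, this gives a constant approximation with worst-case update time $k^\delta\poly(\dim,\log N)$ against an adaptive adversary, where $N$ bounds the input parameters. The previous $k^\delta$ bound was amortized and needed an oblivious adversary. We also get update time $\tO(k^\delta)\poly(\dim)$ in all $\ell_p$ norms, with approximation $\poly(\log\log\dim)$, and polylogarithmic update time with constant approximation in doubling and planar metrics.
\end{abstract}

\section{Introduction}
Let $(U,d)$ be a metric space and $X\subseteq U$ a set with weights $w$. For a set $S$ of \emph{centers}, let
\[
\cost(X,S)=\sum_{x\in X}w(x)\,d(x,S)^z .
\]
The $k$-median ($z=1$) and $k$-means ($z=2$) problems ask for at most $k$ centers of minimum cost. In the \emph{fully-dynamic} setting, weighted points enter and leave $X$. The algorithm must hold a good solution after each update, and its \emph{recourse} is the number of centers it changes.

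Henzinger and Kale~\cite{HK} gave the first constant approximation with worst-case time $\poly(k,\log n)$ per operation on $n$ points. They maintain a coreset and solve it statically on a query. The update time has since been brought down to $\tO(k)$~\cite{BCLP,BCGLP,BCF,Fan}, which is optimal in general metrics~\cite{BCIS}. A coreset has at least $k$ points, so solving it after each update cannot be faster in any space. Recently, Bhattacharya et al.~\cite{Euc} reached amortized time $\tO(k^\delta)$ in Euclidean space with a specially designed hashing scheme. This raises the question of which property of a metric space makes dynamic clustering fast.

We show that the property is fast nearest-neighbor search. A \emph{$c$-ANN structure} stores a set $P\subseteq U$ and, on a query $q\in U$, returns $p\in P$ with $d(q,p)\le c\,d(q,P)$. It is \emph{dynamic} if it supports insertions and deletions and is correct on adaptively chosen operations. Below, $N$ bounds $k$, $c$, the weights, the aspect ratio and the number of updates. We assume $k,c\ge2$, and $\tO$ hides factors $(c\log N)^{O(1)}$.

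\begin{theorem}\label{thm:main}
Suppose that $(U,d)$ has a dynamic $c$-ANN structure in which an operation on at most $n$ points, or a distance evaluation, takes time $\tau(n)$. Then there is a fully-dynamic algorithm for $k$-median and $k$-means that, with high probability against an adaptive adversary,
\textbf{a)}~always holds at most $k$ centers, all in the current $X$, that form a $c^{O(1)}$-approximation,
\textbf{b)}~has worst-case update time $\tO\bigl(\tau(\tO(k))\bigr)$, and
\textbf{c)}~has worst-case recourse $\tO(1)$.
\end{theorem}

Theorem~\ref{thm:lb} in Section~\ref{sec:lb} gives the converse: dynamic clustering solves the distance version of dynamic ANN search on $k-1$ points. Many ANN structures are static and succeed only on a fixed query. They can be used too.

\begin{theorem}\label{thm:static}
Suppose that $(U,d)$ has a static $c$-ANN structure with preprocessing time $n\tau(n)$ and query time $\tau(n)$ that answers each fixed query correctly with probability $2/3$. For every constant $\delta>0$, it has a dynamic $O(c^3/\delta)$-ANN structure for up to $n$ points with worst-case time $\tO(n^\delta\tau(O(n))\log|U|)$ per operation, correct with high probability.
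\end{theorem}

\begin{corollary}\label{cor}
Fix $\delta>0$. The following worst-case bounds hold for $k$-median and $k$-means against an adaptive adversary, with polylogarithmic recourse. In the first two rows, points have coordinates in $\{1,\dots,N\}$.
\begin{center}\normalfont
\begin{tabular}{lll}
Space & Approximation & Update time\\\hline
$\ell_1$, $\ell_2$ & $\poly(1/\delta)$ & $k^\delta\poly(\dim,\log N)$\\
$\ell_p$ for $1\le p\le\infty$, top-$j$ norms & $\poly(\delta^{-1}\log\log\dim)$ & $k^\delta\poly(\dim,\log N)$\\
doubling dimension $\lambda$ & $O(1)$ & $2^{O(\lambda)}\poly(\log N)$\\
preprocessed planar graph, $|U|\le N$ & $O(1)$ & $\poly(\log N)$
\end{tabular}
\end{center}
\end{corollary}

\paragraph{Our technique}
An ANN structure can neither count nor sample the points near a location. It can, however, be used to cut the input into \emph{cells} such that every ball is covered by a few cells of polylogarithmically larger diameter. Cells support counting and sampling, and they stay valid under deletions.

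A polylogarithmic loss is unavoidable for such cells in general, so it must not enter the approximation ratio. We let it affect only sample sizes and the choice of centers to reconsider. We rank the centers by an estimate of the cost of removing them. This ranking determines a number $h$ such that all but $O(h)$ centers already match optimal ones. We freeze all but $\tO(h)$ centers and build a coreset of size $\tO(h)$ for the solutions that contain the frozen ones. We solve the coreset statically, again with ANN queries only. The result leaves enough unused centers to absorb $h/\tO(1)$ updates, and during these updates we compute the next solution.

Frozen centers must be well placed in their clusters, and moving one center could force others to move. We avoid such cascades by limiting the moves so much that no distance between two centers changes by more than ten percent. The other centers then never need to hear of a move.

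\paragraph{Comparison to prior work}
The closest result is that of Bhattacharya et al.~\cite{Euc}: a $\poly(1/\delta)$-approximation in Euclidean space with amortized time $\tO(k^\delta)$ against an oblivious adversary. Against an adaptive one, their time is $2^{O(\delta\dim)}\tO(n^\delta)$, and they single out adaptivity in high dimensions as a major challenge. The first row of Corollary~\ref{cor} removes both the amortization and the obliviousness. Their ratio is polynomial in the loss of their space partition, which is why they need Euclidean geometry. With a linear scan as the ANN structure, Theorem~\ref{thm:main} recovers the worst-case $\tO(k)$ time of Fan~\cite{Fan} for general metrics, with worse logarithmic factors. We do not optimize these factors or the power of $c$.

We build on several known ideas. Robust centers and their pairing with optimal centers are due to Fichtenberger et al.~\cite{FLNS} and Bhattacharya, Costa and Farokhnejad~\cite{BCF}. The latter also introduced epochs whose length reflects the number of removable centers. Fan~\cite{Fan} de-amortized these epochs using a Lipschitz measure of slack, gradual migration, weighted summaries and projection onto current points. Lemma~\ref{lem:slack} and Sections~\ref{sec:rounds} and~\ref{sec:reduce} follow that outline. Maintaining distances between centers approximately, and removing centers through a small subinstance, appear in~\cite{Euc}. The new parts are the implementation from ANN queries alone and the local coreset that keeps the loss of the cells out of the ratio.

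\subsection{Further related work}
Our cells are network decompositions in the sense of Awerbuch--Peleg and Linial--Saks~\cite{AP,LS}. We dynamize them by the logarithmic method~\cite{BS,OvL}, with a device like the refresh pointers of~\cite{HK}. Theorem~\ref{thm:static} uses the clustering of Baswana and Sen~\cite{BaS}, which Andoni et al.~\cite{APSZ} recently implemented with ANN queries to build spanners. Bateni et al.~\cite{Bat} made dynamic ANN search robust by rebuilding and a union bound over queries. Our static solver and our summaries adapt algorithms of Mettu and Plaxton~\cite{MP1,MP2}; see also~\cite{BCLP,GS}. Faster dynamic coresets appear in~\cite{DHS}.

\section{Preliminaries}
\paragraph{The computational model}
The space $U$ is finite, nonzero distances lie in $[1,N]$, and input weights are integers in $[1,N]$. The set $X$ is initially empty. A \emph{step} is an ANN operation, a distance evaluation, or an ordinary instruction. ``With high probability'' (w.h.p.) means with probability $1-N^{-a}$ for any desired constant $a$. Every sampling procedure below uses fresh random bits on an object that is fixed before they are drawn. A union bound therefore shows that all of them succeed w.h.p., even if the adversary sees all past random bits. We assume this from now on.

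We write $a\lesssim b$ for $a\le c^{O(1)}b$. Let $B(q,r)$ be the set of input points within distance $r$ of $q$. Let $\OPT_j(X)$ be the least cost of at most $j$ centers from $U$. Restricting centers to $X$ loses a factor of at most $2^z$. We omit $X$ when it is clear. The \emph{scales} are the powers of $4$ in $[N^{-a},N^a]$ for a large constant $a$, and $J=O(\log N)$ is the number of powers of $2$ in this range.

\begin{lemma}\label{lem:core}
From $O(\log N)$ samples of a weighted set $P$, we can find in $\tO(1)$ steps a point $y=\Core(P)\in P$ such that, for all $o\in U$ and $\rho\ge 0$, if $3/4$ of the weight of $P$ is within $\rho$ of $o$, then $d(y,o)\le7\rho$.
\end{lemma}
\begin{proof}
Return the sample point with the smallest ball containing a strict majority of the sample. W.h.p., every ball that is centered in $P$ and has $3/4$ of the weight contains such a majority. This applies to $B(x,2\rho)$ for $x\in P$ within $\rho$ of $o$. So the ball chosen has radius at most $4\rho$ and meets $B(x,2\rho)$.
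\end{proof}

\begin{lemma}\label{lem:solver}
For a set $Y$ of $n$ points with weights in $[N^{-O(1)},N^{O(1)}]$ and $j\ge1$, we can find in $\tO(n)$ steps a set $T\subseteq Y$ with $|T|\le j$ and $\cost(Y,T)\lesssim\OPT_j(Y)$.
\end{lemma}
The proof is in Appendix~\ref{app}.

Let $\alpha=2\cdot3^z$. The \emph{slack} $\mu(X)$ is the largest $m\in\{1,\dots,k-1\}$ with $0<\OPT_{k-m}\le\alpha\OPT_{k+m}$, or $0$ if there is none.

\begin{lemma}\label{lem:slack}
\textbf{a)}~If $X$ and $X'$ differ by $u$ updates, then $\OPT_{j+u}(X')\le\OPT_j(X)$ and $|\mu(X)-\mu(X')|\le u$.
\textbf{b)}~If $0\le a,u<k$, $\lambda\ge1$, $\OPT_{k-u}>0$ and $\OPT_{k-a}\le\lambda\OPT_{k-u}$, then $\max\{\mu,u\}\ge\lfloor a/(2\alpha\lambda)\rfloor$.
\end{lemma}
\begin{proof}
a) For the first claim, add the inserted points as centers. The claim is symmetric in $X$ and $X'$. So if $m=\mu(X)>u$, then
\[
\OPT_{k-m+u}(X')\le\OPT_{k-m}(X)\le\alpha\OPT_{k+m}(X)\le\alpha\OPT_{k+m-u}(X').
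\]
The last term is positive, and hence so is the first. Thus $\mu(X')\ge m-u$.

b) Let $m=\lfloor a/(2\alpha\lambda)\rfloor>u$. Take optimal solutions $O^-$ and $O^+$ with $k-a$ and $k+m$ centers. Keep $k-a$ centers of $O^+$, including the nearest one to each center of $O^-$. Drop $2m$ of the other $a+m$ at random. Each is dropped with probability at most $1/(\alpha\lambda)$. A point $x$ whose center is dropped still has one within $2d(x,O^-)+d(x,O^+)$. Therefore
\[
\OPT_{k-m}\le3^z\bigl(\OPT_{k+m}+\OPT_{k-u}/\alpha\bigr)\le3^z\OPT_{k+m}+\OPT_{k-m}/2,
\]
and so $\mu\ge m$.
\end{proof}

\section{A Dynamic Clustering}
In Sections~\ref{sec:cells}--\ref{sec:rounds}, we assume that $|X|\le n$ at all times and allow centers that are no longer in $X$. All ANN structures there hold $\tO(n+k)$ points. Section~\ref{sec:reduce} removes both restrictions.

\subsection{Cells}\label{sec:cells}
\begin{lemma}\label{lem:cells}
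There is $\Gamma=O(c^2\log N)$ such that, for each scale $t$, we can maintain a partition of $X$ into \emph{cells} of diameter at most $\Gamma t$ with $\tO(1)$ steps per update in the worst case. Given $q\in U$, we can list in $\tO(1)$ steps a family of cells whose union $\Nb(q,t)$ satisfies
\[
B(q,t)\subseteq\Nb(q,t)\subseteq B(q,\Gamma t).
\]
\end{lemma}
\begin{proof}
First consider a fixed set $P$, and let $\sigma=2ct$. We partition $P$ into colored cells so that different cells of the same color are more than $\sigma$ apart.

To form one color, put the uncolored points in an ANN structure $Z$. Remove one point, which is layer $L_0$. To get $L_{i+1}$, query each point of $L_i$ repeatedly, removing the answer from $Z$ as long as it is within $c\sigma$. Stop when $|L_{i+1}|\le|L_0\cup\dots\cup L_i|$. Then $L_0\cup\dots\cup L_i$ is a cell, and $L_{i+1}$ is left for later colors. Repeat until $Z$ is empty. A cell has radius at most $c\sigma\log_2|P|$, and no point left in $Z$ is within $\sigma$ of it. Each color takes at least half of the uncolored points, so there are $O(\log N)$ colors and $\tO(|P|)$ steps.

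Keep an ANN structure for each color. On a query $q$, report the cell of each answer that is within $ct$ of $q$. If a cell has a point within $t$ of $q$, then the answer for its color is within $2ct$ of that point, so it lies in this cell. All of this remains true if points leave their cells but stay in these ANN structures.

Now let $X$ change. After each update, delete and reinsert the oldest point. Then every point was last inserted during the past $n$ updates. For $j\le\lceil\log_2 n\rceil$, each dyadic interval of $2^j$ updates defines a \emph{block}: the $O(2^j)$ points last inserted in that interval. During the next $2^{j-1}$ updates, we compute the cells of the block. During the following $2^{j-1}$ updates, we move its surviving points into these cells. For $j=0$, we do both at once. The two halves of an interval finish moving their points before the whole interval starts to. A block is thus empty $O(2^j)$ updates after its interval ends, and we discard it. Only $O(\log N)$ blocks exist at a time, and a query asks all of them.
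\end{proof}

We store each cell in a balanced tree, so we know its weight and can sample from it by weight. Next we sample according to the distance from a changing nonempty center set $S$. Write $C=\cost(X,S)$.

\begin{lemma}\label{lem:sample}
With $\tO(1)$ steps per change to $X$ or $S$, we can maintain values $e(x)\ge d(x,S)^z$ implicitly, and their total $\hat C=\sum_xw(x)e(x)=\tO(C)$. In $\tO(1)$ steps, we can evaluate $e(x)$ or, if $\hat C>0$, sample $x$ with probability $w(x)e(x)/\hat C$.
\end{lemma}
\begin{proof}
To \emph{examine} a cell of scale $t$, sample $O(\log N)$ of its points and query each against $S$. If some answer is within $t$, the cell points to that center; otherwise it is \emph{open}. We examine a cell whenever its contents change. When a center $s$ is inserted or deleted, we examine the cells listed for $(s,t)$. These include all cells with a point within $t$ of $s$.

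Consequently, at least half the weight of an open cell has $d(x,S)>t/c$, and all points of any other cell have $d(x,S)\le\Gamma t$. Let $e(x)$ be the sum of $(4\Gamma t)^z$ over the scales $t$ at which the cell of $x$ is open. If $d(x,S)>0$, the scale with $\Gamma t<d(x,S)\le4\Gamma t$ shows that $e(x)\ge d(x,S)^z$. Also,
\[
\hat C\le2(4\Gamma)^z\sum_xw(x)\sum_{t<c\,d(x,S)}t^z=\tO(C).
\]
To sample, choose an open cell $Q$ with probability proportional to $w(Q)t^z$, and then a point of $Q$.
\end{proof}

\subsection{Keeping the Centers Tidy}
Let $|S|\ge2$ and $\gap(s)=d(s,S\setminus\{s\})$. Besides being inserted and deleted, a center may \emph{move}. We will ensure the following.
\begin{quote}
$(*)$ Between its insertion and deletion, a center $s$ moves at most $J$ times, each time by at most $\gap(s)/(100J)$.
\end{quote}
So the distance between two centers changes by a factor of at most $1.1$ while both exist. A move is a deletion and an insertion for Lemma~\ref{lem:sample} and for the ANN structures. The next structure otherwise ignores it.

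\begin{lemma}\label{lem:gap}
Under $(*)$, with $\tO(1)$ steps per insertion or deletion, we can maintain for each center $s$ a number $g(s)\le11c^2\gap(s)$ and a \emph{witness} $s'\in S\setminus\{s\}$ with $d(s,s')\le g(s)$. Each center is the witness of at most $2J$ centers.
\end{lemma}
\begin{proof}
For each power of two $1\le r\le4cN$, every center is either \emph{paired} or \emph{single}. To \emph{settle} $s$, query it against the other singles. If the answer is within $4cr$, pair the two and drop their pointers. Otherwise $s$ is single. We then query it against all other centers, and $s$ points to the answer if that is within $r$. We settle a center when it is inserted and when its partner or pointer target is deleted.

Singles are more than $4r/1.1>3.6r$ apart, so at most one points to any center. Hence an insertion or deletion causes $O(1)$ settlings for each $r$.

Let $u$ be a single without a pointer and $s$ another center. If $s$ existed when $u$ was last settled, their distance then exceeded $r/c$. Otherwise it exceeded $r/c$ when $s$ was inserted. Indeed, if not, the first query of $s$ would have returned a single within $r$, necessarily $u$, and the two would have been paired. So $\gap(u)\ge r/(1.1c)$.

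Take the least $r$ at which $s$ has a partner or a pointer. That center is the witness, and $g(s)=5cr$. Either $r=1$ or $\gap(s)\ge r/(2.2c)$, which gives the bound.
\end{proof}

Let $G=1100c^3\Gamma J$, and let $t_s$ be the largest scale that is at most $g(s)/G$. Then
\begin{equation}\label{eq:ts}
g(s)/(4G)<t_s\qquad\text{and}\qquad\Gamma t_s\le\gap(s)/(100cJ).
\end{equation}
Call a point $p$ \emph{$R$-robust} if, for all scales $t\le R$, all $o\in U$ and all $\rho\le t/200$,
\[
d(p,o)\le t/200\ \text{ and }\ w(B(o,\rho))\ge\tfrac34w(B(p,2\Gamma t))>0\quad\Longrightarrow\quad d(p,o)\le9\rho.
\]
This depends only on the points of $X$ within $2\Gamma R$ of $p$. The procedure \emph{Recenter}$(s,R)$ starts at $p=s$ and goes through the scales $t=R,R/4,\dots$. At each one with $\Nb(p,t)\ne\emptyset$, it computes $y=\Core(\Nb(p,t))$ and sets $p=y$ if $d(p,y)\le t/8$. The total displacement from scale $t$ onwards is at most $t/6$.

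\begin{lemma}\label{lem:recenter}
The final point $p^*$ is $R$-robust. For every $V\subseteq X$ containing $B(s,2\Gamma R)$, we have $\cost(V,p^*)\le4\cdot11^z\cost(V,s)$.
\end{lemma}
\begin{proof}
We use the following observation twice. Suppose that at some moment $d(p,o)\le7\rho$, and that $w(B(o,\rho))\ge\frac34w(P)$ for every set $P=\Nb(p,t)$ used afterwards. Then $d(p^*,o)\le9\rho$. Indeed, while $t\ge8\rho$, the set $P$ contains $B(o,\rho)$, so $p$ stays within $7\rho$ of $o$ by Lemma~\ref{lem:core}. The remaining displacement is at most $4\rho/3$.

Let $t,o,\rho$ satisfy the premise of robustness for $p^*$. All sets used from scale $t$ onwards lie in $B(p^*,2\Gamma t)$, and the one at scale $t$ contains $B(o,\rho)$. So the point $y$ of scale $t$ is within $7\rho$ of $o$. If $p$ did not move to $y$, then $d(p,p^*)\le t/24$, and so $d(p,y)\le t/24+8t/200<t/8$, a contradiction. So it moved, and the observation applies.

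For the cost, let $\rho=d(s,p^*)/10>0$. The conclusion of the observation fails for $o=s$. Hence $w(B(s,\rho))<\frac34w(B(s,2\Gamma R))$, which gives $w(B(s,\rho))\rho^z\le3\cost(V,s)$. Finally, $d(x,p^*)\le11\max\{d(x,s),\rho\}$ for every $x$.
\end{proof}

Each center has a label $R_s$, which is $0$ upon insertion. To \emph{tidy} $S$, we take each center with $R_s<t_s$, set $R_s=t_s$, and move it by Recenter$(s,R_s)$. We then store the weights $w(\Nb(s,t))$ for all $t\le R_s$. Labels only grow, so \eqref{eq:ts} gives $(*)$.

When a point within $2\Gamma R_s$ of a center $s$ is inserted into or deleted from $X$, we delete $s$ and reinsert it. By \eqref{eq:ts} and $(*)$, centers with the same label $R$ are at least $90c\Gamma R$ apart. So at most one center per label is affected, and one query per label finds it. Every labeled center $s$ is therefore always $R_s$-robust.

Moves do not change $g$. Hence tidying takes $\tO(1)$ steps per update and per center insertion or deletion since the last tidying. It multiplies $C$ by at most $4\cdot11^z$: apply Lemma~\ref{lem:recenter} to the points nearest to each center.

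For tidy $S$, let $W_s$ be the weight stored for scale $t_s$, so $w(B(s,t_s))\le W_s\le w(B(s,\Gamma t_s))$. We keep the centers sorted by their \emph{keys} $\kappa(s)=W_sg(s)^z$. Put
\[
\zeta_s=\gap(s)/(12c)\qquad\text{and}\qquad B_s=B(s,2\zeta_s).
\]
The balls of radius $5\zeta_s$ around the centers are disjoint in $U$. An ANN query on $S$ from a point of $B_s$ must return $s$. Also, $2\Gamma t_s\le\zeta_s/4$ and $g(s)\lesssim\zeta_s$. Keys estimate the cost of losing a center in the following sense.

\begin{lemma}\label{lem:keys}
Let $S$ be tidy.
\textbf{a)}~If $d(s,O)>\zeta_s$ for a set $O$, then $\kappa(s)\lesssim\cost(B_s,O)$.
\textbf{b)}~If $D\subseteq S$ contains no witness of a member of $D$, then $\cost(S\setminus D)\le\tO(C)+2^z\sum_{s\in D}\kappa(s)$.
\textbf{c)}~Among any $a$ centers, there are $\lceil a/3\rceil$ that form such a set $D$.
\end{lemma}
\begin{proof}
a) The points of $B(s,\Gamma t_s)$ are at least $\zeta_s/2$ from $O$.
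b) Send the points of $s\in D$ to its witness. Those within $t_s$ of $s$ cost at most $W_s(2g(s))^z$. The distance of any other grows by a factor of at most $1+4G$.
c) A loopless graph of out-degree one is $3$-colorable.
\end{proof}

\subsection{Improving a Solution}
In this subsection, $S$ is tidy, $|S|=k$ and $C>0$. Let $\kappa_1\le\dots\le\kappa_k$ be the keys. Let $h$ be the least positive integer such that
\[
h>k\qquad\text{or}\qquad h\kappa_h\ge300(1600G)^z\hat C .
\]
The $h-1$ smallest keys sum to $\tO(C)$. So Lemma~\ref{lem:keys} gives
\begin{equation}\label{eq:flat}
\OPT_{k-a}=\tO(C)\qquad\text{for }a=\lceil(h-1)/3\rceil<k .
\end{equation}

Fix $O\subseteq U$ with $|O|\le k$ and $\cost(O)\le2^z\alpha C\le72C$. Call $s\in S$ \emph{matched} if $W_s>0$ and
\[
\cost(B_s,s)+\cost(B_s,O)\le\tfrac14W_s(t_s/400)^z .
\]
Call it \emph{simple} if, in addition, $O$ has exactly one center within $5\zeta_s$ of $s$.

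\begin{lemma}\label{lem:pair}
At most $2h$ centers are unmatched, at most $4h$ are not simple, and $|O|\ge k-2h$. A matched center has $d(s,O)\le t_s/200$ and $w(B_s)\le2W_s$. A simple center has $\cost(B_s,s)=O(\cost(B_s,O))$.
\end{lemma}
\begin{proof}
The left sides in the definition of matched sum to at most $73C$. If $\kappa(s)\ge\kappa_h$, the right side is at least $75C/h$ by \eqref{eq:ts}. So at most $2h$ centers are unmatched. (This is trivial for $h>k$.)

Let $s$ be matched. We have $w(B_s)\ge W_s$, and all but $W_s/4$ of the weight of $B_s$ is within $t_s/400$ of both $s$ and $O$. This gives both claims about $s$. Different matched centers thus have different nearby centers of $O$, so $|O|\ge k-2h$. Since $|O|\le k$, at most $2h$ of them have a second center of $O$ within $5\zeta_s$.

Let $s$ be simple, with nearby center $o\in O$. Then $o$ is the nearest center of $O$ for all of $B_s$. Let $\rho^z=4\cost(B_s,o)/w(B_s)$, so $\rho\le t_s/400$. By Markov's inequality, $w(B(o,\rho))\ge\frac34w(B_s)\ge\frac34w(B(s,2\Gamma t_s))$. Robustness gives $d(s,o)\le9\rho$, and the last claim follows.
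\end{proof}

Fix $\eps=c^{-O(1)}$, to be chosen small. We make the following centers \emph{active}:
\begin{itemize}
\item the $H=(10+8J)h$ centers of smallest key, or all centers if $k\le H$;
\item the answers to ANN queries on $S$ from $\tO(h)$ points sampled by Lemma~\ref{lem:sample}.
\end{itemize}
Let $A$ be the set of active centers, and $F=S\setminus A$ the set of \emph{frozen} ones. A sample falls in $B_s$ with probability at least $\cost(B_s,s)/\hat C$. So w.h.p.\ every frozen $s$ has $\cost(B_s,s)\le\eps C/h$.

\begin{lemma}\label{lem:witness}
If $j\le k$ and $\OPT_j\le\alpha C$, there is $T^*$ with $F\subseteq T^*\subseteq X\cup S$, $|T^*|\le j$ and $\cost(T^*)\lesssim\OPT_j+\eps C$.
\end{lemma}
\begin{proof}
Take $O\subseteq X$ with $|O|\le j$ and $\cost(O)\le2^z\OPT_j$. Call a frozen center \emph{missed} if $d(s,O)>\zeta_s$. For each $s$ that is simple, or frozen and not missed, replace by $s$ one center of $O$ within $\zeta_s$ of it. Serve $B_s$ by $s$ for each such $s$. By Lemma~\ref{lem:pair}, this costs $O(\cost(O))+4\eps C$ in total. Any other point whose center was replaced at most doubles its distance.

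Now add the $b$ missed centers. They are unmatched, so $b\le2h$. If $b>0$, then $k>H$. Among the $H$ centers of smallest key, at most $4h$ are not simple, and at most $8Jh$ have a witness that is not simple. So $6h$ of them are simple and have a simple witness. By Lemma~\ref{lem:keys}c, we can remove $b$ of these while keeping their witnesses. Let $T^*$ be the result.

Send the points of a removed center $s$ to its witness. Those in $B_s$ cost at most $2W_s(2g(s))^z=O(\kappa(s))$. The others are at distance more than $2\zeta_s\gtrsim g(s)$ from $s$, so they lose a factor $c^{O(1)}$. Each removed key is at most each missed key. By Lemma~\ref{lem:keys}a, the missed keys sum to $\lesssim\cost(O)$.
\end{proof}

The size of the next coreset depends on $h$ and not on $k$.

\begin{lemma}\label{lem:coreset}
In $\tO(h)$ steps, we can find a weighted set $Y\subseteq X$ such that, for all $T$ with $F\subseteq T\subseteq X\cup S$ and $|T|\le k$,
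\[
\cost(X,T)\le8\cost(Y,T)+2\eps C\qquad\text{and}\qquad\cost(Y,T)\le8\cost(X,T)+2\eps C .
\]
\end{lemma}
\begin{proof}
Let $\mathcal Q$ consist of the $\tO(h)$ cells listed for $(s,t)$, over all $s\in A$ and all scales $t$. Draw $M=\tO(h)$ independent samples from
\[
p(x)=\frac{w(x)e(x)}{2\hat C}+\frac1{2|\mathcal Q|}\sum_{Q\in\mathcal Q,\ Q\ni x}\frac{w(x)}{w(Q)},
\]
and give each the weight $w(x)/(Mp(x))$. We can evaluate $p(x)$ because $x$ lies in one cell per scale.

Assign each point to a nearest center of $S$. If $x$ has an active center, let $Q_x$ be its cell at the least scale $t\ge d(x,S)$. Then $Q_x\in\mathcal Q$ and $\diam Q_x\le4\Gamma d(x,S)$. (Cells of the least scale are singletons.) Let $X_Q=\{x:Q_x=Q\}$. Given $T$, call $Q$ \emph{far} if $d(Q,T)>\diam Q$.

A point in no $X_Q$ with $Q$ far has $d(x,T)\le8\Gamma d(x,S)$. For points with a frozen center, this holds because $F\subseteq T$. Each sample therefore contributes at most $2(8\Gamma)^z\hat C/M$ to the estimated cost of these points. There are $N^{\tO(h)}$ choices of $T$, since $|T\setminus F|\le|A|$. By Hoeffding's inequality, this part of the cost is estimated within $\eps C$ for all $T$.

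Each sample contributes at most $2|\mathcal Q|w(Q)/M$ to the estimate of $w(X_Q)$. By Bernstein's inequality, every $w(X_Q)$ is estimated within $w(Q)/(8J)$. The points of a far cell $Q$ have distances to $T$ between $d(Q,T)$ and $2d(Q,T)$. So the remaining parts of the two costs agree up to a factor $2^z$ and an additive term
\[
\frac{2^z}{8J}\sum_{Q\text{ far}}w(Q)d(Q,T)^z\le\tfrac12\cost(X,T).
\]
Here we used that the cells of one scale are disjoint. Adding the two parts proves the lemma.
\end{proof}

\begin{lemma}\label{lem:improve}
If $1\le j\le k$ and $\OPT_j\le\alpha C$, a procedure \emph{Improve}$(j)$ finds in $\tO(h)$ steps a set $T$, given by its difference from $S$, with $|T|\le j$ and
\[
\cost(T)\le c^{O(1)}\OPT_j+C/(8\cdot11^z).
\]
\end{lemma}
\begin{proof}
Remove $A$ temporarily from the ANN structure on $S$, and let $F_0\subseteq F$ be the answers for the points of $Y$. Give the points of $F_0$ weights $N^{O(1)}$ so large that every $c^{O(1)}$-approximate solution must contain them. Apply Lemma~\ref{lem:solver} to $Y\cup F_0$ with $j-|F|+|F_0|$ centers, and let $T$ be the union of the result and $F$. The solution $F_0\cup(T^*\setminus F)$ is feasible there and costs at most $c^z\cost(Y,T^*)$. Lemmas~\ref{lem:witness} and~\ref{lem:coreset} give $\cost(X,T)\lesssim\OPT_j+\eps C$, with a factor independent of $\eps$. Choose $\eps$ accordingly.
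\end{proof}

\subsection{Rounds}\label{sec:rounds}
The structures above describe a \emph{snapshot} of the input, which stays fixed during a \emph{round}. A round with snapshot $X$ ends with a tidy set $S$ of $k$ centers, a set $T$ and an integer $m$ such that
\begin{equation}\label{eq:inv}
\lfloor\mu/\Lambda\rfloor\le m\le\mu,\qquad|T|\le k-m,\qquad\cost(X,T)\lesssim\OPT_{k+m}(X),\qquad|S\triangle T|=\tO(\mu+1).
\end{equation}
Here $\mu=\mu(X)$, and $\Lambda=\tO(1)$ is fixed below. Until $k$ distinct points have appeared, we make all of them centers and tidy after each update; no center moves then. After that, \eqref{eq:inv} holds with $T=S$ and $m=0$.

Let the next snapshot $X'$ be $u\le m+1$ updates later. Let $V$ be $T$ together with the points inserted by these updates, so $|V|\le k+1$. The next round does the following.
\begin{enumerate}
\item Apply the $u$ updates. Change $S$ to $V$, keeping old centers as needed to have at least $k$. If $|S|=k+1$, tidy and drop a center of smallest key.
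\item Repeat $O(\log N)$ times: tidy, and if $\hat C>0$, change $S$ to Improve$(k)$, keeping old centers as needed to have exactly $k$. Then tidy once more.
\item If $\hat C=0$, let $m'=0$ and $T'=S$. Otherwise let $m'=\lfloor a/(2\alpha\lambda)\rfloor$ and $T'=\text{Improve}(k-m')$. Here $a$ is from \eqref{eq:flat}, and $\lambda=\tO(1)$ is fixed below.
\end{enumerate}

\begin{lemma}\label{lem:round}
The round establishes \eqref{eq:inv} for $X',T',m'$ in $\tO(\mu(X)+u+1)$ steps.
\end{lemma}
\begin{proof}
Optima and $\mu'$ refer to $X'$. An optimal solution avoids one of any $k+1$ disjoint balls. So by Lemma~\ref{lem:keys}, step~1 ends with $C=\tO(\cost(X,T)+\OPT_k)$. In step~2, an improvement and a tidying change $C$ to at most $c^{O(1)}\OPT_k+C/2$. Since $C$ is either $0$ or at least $1$, step~2 ends with $C\lesssim\OPT_k$. If $C=0$, then $\mu'=0$ and \eqref{eq:inv} holds.

Otherwise \eqref{eq:flat} gives $\OPT_{k-a}\le\lambda\OPT_k$ for a fixed $\lambda=\tO(1)$. Lemma~\ref{lem:slack}b gives $m'\le\mu'$. Hence $C\lesssim\OPT_{k-m'}\le\alpha\OPT_{k+m'}\le\alpha C$, and Lemma~\ref{lem:improve} gives the bound on the cost of $T'$. Lemma~\ref{lem:pair}, applied to an optimal solution with $k-\mu'$ centers, gives $\mu'\le2h\le6a+2$. So $m'\ge\lfloor\mu'/\Lambda\rfloor$ for $\Lambda=14\alpha\lambda$.

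It remains to bound $h$ in each call of Improve. If $u\ge k$, then $h\le u+1$. Otherwise $\cost(X,T)\lesssim\OPT_k(X)\le\OPT_{k-u}$, so $C=\tO(\OPT_{k-u})$ throughout steps~2 and~3. By \eqref{eq:flat} and Lemma~\ref{lem:slack}b, $h=\tO(\mu'+u+1)$. In step~3, the same argument with $u=0$ gives $h=\tO(\mu'+1)$, which bounds $|S\triangle T'|$. Tidying is paid for by the changes that precede it. Finally, $\mu'\le\mu(X)+u$.
\end{proof}

\paragraph{The output}
We output $M\cup I$, where $I$ is the set of points inserted since the latest snapshot. At the start of a round, $M=V$ and $I=\emptyset$; this only renames the parts of the output. At its end, we turn $M$ into $T'$ as follows. Replace each $v\in V\setminus T'$, one at a time, by its ANN answer in $T'$. Then add the rest of $T'$. This takes $\tO(|V\triangle T'|+|S\triangle T'|)$ steps, which is within the bound of Lemma~\ref{lem:round}. Throughout,
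\begin{equation}\label{eq:mig}
|M|\le\max\{|V|,|T'|\}\qquad\text{and}\qquad d(x,M)\le(1+c)\,d(x,V)+c\,d(x,T')\quad\text{for all }x.
\end{equation}

\paragraph{The schedule}
Let round $i$ produce $T_i$ and $m_i$ for a snapshot of slack $\mu_i$, and let $\ell_i=\lfloor m_i/(8\Lambda)\rfloor$. Round $i+1$ takes its snapshot at the first update after round $i$ ends. Its work is spread evenly over that update and the next $\ell_i$. So the two snapshots are $u=\ell_{i-1}+1$ updates apart. The initial values of $\ell$ are $0$.

We claim that $2\ell_{i-1}\le m_i$ for all $i$, which also gives $u\le m_i+1$. Suppose this holds for $i$, and that $\ell_i\ge1$. Then $u\le m_i/2+1\le3\mu_i/4$. By Lemma~\ref{lem:slack}a, $\mu_{i+1}\ge\mu_i/4\ge2\Lambda\ell_i$, so $m_{i+1}\ge2\ell_i$.

Round $i+1$ takes $\tO(\mu_i+1)=\tO(\ell_i+1)$ steps. So each update takes $\tO(1)$ steps, and these include all changes to the output.

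Consider the input $X$ after an update during round $i+1$. Snapshot $i+1$ is at most $\ell_i\le m_{i+1}$ updates old. By \eqref{eq:inv} and Lemma~\ref{lem:slack}a, the set $T_{i+1}\cup I$ has at most $k$ centers and costs $\lesssim\OPT_k(X)$. If the round has finished, this set is the output. If not, snapshot $i$ is at most $\ell_{i-1}+\ell_i\le m_i$ updates old, so the same bounds hold for $V\cup I$. In both cases the size bounds hold even if $I$ is counted separately. By \eqref{eq:mig}, the output is a $c^{O(1)}$-approximation with at most $k$ centers.

\subsection{Reducing the Number of Points}\label{sec:reduce}
\begin{lemma}\label{lem:summary}
With $\tO(1)$ steps per update in the worst case, and ANN structures on $\tO(k)$ points, we can maintain a weighted set $Y\subseteq X$ of $\tO(k)$ points such that $\OPT_k(Y)\lesssim\OPT_k(X)$ and $\cost(X,S)\lesssim\cost(Y,S)+\OPT_k(X)$ for all $S$.
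\end{lemma}
\begin{proof}
Round the weights to powers of two and treat each weight class separately, as an unweighted set. To \emph{halve} a set $Z$ of $m$ points, sample $O(k\log N)$ \emph{representatives} and query every point against them. Move the $\lceil m/2\rceil$ points with the closest answers out of $Z$, into the \emph{groups} of their answers.

Let $\nu$ be the least radius with which $k$ balls cover $3m/4$ points of $Z$. Assign each covered point to one such ball. The balls that get at least $m/(4k)$ points get $m/2$ in total, and w.h.p.\ each contains a representative. So all grouped points are within $2c\nu$ of their representatives. On the other hand, for any set $O$ of $k$ centers, at least $m/4$ points of $Z$ have $d(x,O)\ge\nu$.

Let $2^{i_0}\in[k,2k)$. For $i_0\le i\le\lceil\log_2N\rceil+1$, we build a level-$i$ \emph{summary} of the input at each time $\theta$ divisible by $2^i$, and finish it by time $\theta+2^i$. It consists of groups and at most $100\cdot2^i$ ungrouped points. The summaries of time $0$ are empty, and the top level needs no others.

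To build a summary, take as its parent the latest finished summary of level $i+1$, which is at most $4\cdot2^i$ updates old. Inherit the parent's groups by reference. Apply the intervening updates to a copy of its ungrouped points, and halve this set until at most $100\cdot2^i$ remain. Two halvings suffice, so this takes $\tO(2^i)$ steps. Each group is a heap ordered by distance to its representative. A deleted point is removed from all groups.

A level-$i_0$ summary defines a \emph{version} of $\tO(k)$ weighted points. It has every current point that is in no group. For each nonempty group, it has the member nearest to the representative, weighted by the group's size. An update changes $O(1)$ points of a version. In the $2^{i_0}$ updates after a summary is finished, we gradually add its version to $Y$ and then gradually remove the previous one. So $Y$ is always one full version plus part of another.

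The level-$i$ ancestor of a version in use is at most $3\cdot2^{i_0}+\sum_{i_0\le i'<i}4\cdot2^{i'}\le4\cdot2^i$ updates old. Thus only $O(1)$ summaries per level are needed at a time. Let $O$ be optimal for the current $X$, and let $d_1\ge d_2\ge\cdots$ be the distances of the current points of the class to $O$. A halving at level $i$ has $100\cdot2^i<m\le204\cdot2^i$. Of its $m/4$ points with $d(x,O)\ge\nu$, at least $m/5$ still exist. Moving its grouped points to their locations in the version therefore costs at most
\[
m(4c\nu)^z\lesssim\sum_{m/10<j\le m/5}d_j^z .
\]
Each index $j$ occurs for $O(1)$ halvings. Summing over halvings and classes, each version arises from $X$ by a movement of cost $\lesssim\OPT_k(X)$. The triangle inequality gives both claims.
\end{proof}

\begin{lemma}\label{lem:proper}
With $\tO(1)$ steps per change to $S$ or $Y$, we can maintain $P\subseteq Y$ with $|P|\le|S|$ and $d(y,P)\le(2c+1)d(y,S)$ for all $y\in Y$.
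\end{lemma}
\begin{proof}
At each level $r=0,1,2,4,\dots$, up to the first $r\ge N$, we keep a matching between the centers and the points left unmatched by lower levels. Matched pairs are within $cr$, and no unmatched center is within $r$ of an unmatched point. An element that arrives at a level, or loses its partner, queries the unmatched elements of the other side. It is matched if the answer is within $cr$. Each arrival or departure at one level causes exactly one at the next.

Let $P$ be the set of matched points. Let $s$ be nearest to $y$, and $r$ the least level with $r\ge d(y,s)$. Either $y$ or $s$ is matched by level $r$, and $r\le2d(y,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Section~\ref{sec:rounds} on the set $Y$ of Lemma~\ref{lem:summary}, with $n=\tO(k)$ and with $N^{O(1)}$ in place of $N$. A change of weight is a deletion and an insertion. Apply Lemma~\ref{lem:proper} to its output. An update of $X$ causes $\tO(1)$ steps in total, and the three approximation factors multiply to $c^{O(1)}$.
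\end{proof}

\subsection{Static Structures Suffice}
\begin{proof}[Proof of Theorem~\ref{thm:static}]
Take the best answer among $O(\log|U|+\log N)$ independent copies of the static structure. W.h.p.\ it is then correct for all queries in $U$. The proof of Lemma~\ref{lem:cells} modifies an ANN structure only while computing the colored cells of a fixed set. We replace that part, again with $\sigma=2ct$.

Start with singleton clusters and run $\lceil1/\delta\rceil+1$ phases. In each phase, sample every cluster with probability $n^{-\delta}$; in the last phase, sample none. Each point of an unsampled cluster queries the union of the sampled ones. If the answer is within $c^2\sigma$, the point joins the answer's cluster for the next phase. Otherwise it \emph{retires}. Clusters have diameter $O(c^2\sigma/\delta)$. W.h.p., a retiring point is within $c\sigma$ of at most $D=O(n^\delta\log N)$ clusters of its phase, since otherwise one of them would be sampled. In the last phase this holds because only $O(\log N)$ clusters remain.

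To color the points that retire in a phase, repeat the following $O(D\log N)$ times, each time with a new color. Pick each cluster of the phase with probability $1/(2D)$. Each uncolored retiring point in a picked cluster queries the union of the other picked clusters. For this, we build one structure for each bit of the cluster index and each value of that bit. The point takes the color if no answer is within $c\sigma$, which happens with probability at least $1/(4D)$ per repetition. A cell consists of the points with the same color and cluster. Different cells of one color are more than $\sigma$ apart.

This gives Lemma~\ref{lem:cells} with $\Gamma=O(c^3/\delta)$ and the claimed time per operation. To answer a query $q$, return a point of $\Nb(q,t)$ for the least scale $t$ at which this set is nonempty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $\ell_1$ and $\ell_2$, locality-sensitive hashing gives static structures with $c=O(1/\delta)$ and $\tau(n)=n^\delta\poly(\dim,\log N)$~\cite{HIM}. The same $\tau$ is attained with $c=O(\delta^{-2}\log\log\dim)$ for $\ell_\infty$~\cite{Ind}, and through embeddings into $\ell_\infty$ for $\ell_p$ and top-$j$ norms~\cite{ANNRW}. Apply Theorems~\ref{thm:static} and~\ref{thm:main} and rescale $\delta$.

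In doubling metrics, navigating nets are a deterministic dynamic $2$-ANN structure with $\tau=2^{O(\lambda)}\poly(\log N)$~\cite{KL}. A planar graph has $O(\log N)$ trees that never shorten a distance, such that each distance is preserved within a factor $3$ by one of them~\cite{GKR}. A centroid decomposition of each tree, with a heap of stored points at each centroid, is a dynamic $3$-ANN structure with polylogarithmic $\tau$. Exact distances are tabulated in advance.
\end{proof}

\section{Lower Bound}\label{sec:lb}
Let $U^+$ be $U$ with $k$ extra points, each at distance $N$ from all other points. An ANN structure for $U$ extends trivially to $U^+$, so Theorem~\ref{thm:main} applies to $U^+$.

\begin{theorem}\label{thm:lb}
Suppose that a fully-dynamic algorithm maintains a $\beta$-approximate $k$-median or $k$-means solution in $U^+$, where $\beta\le N$ and weights are at most $N^{O(1)}$. Then we can maintain a set $P\subseteq U$ of at most $k-1$ points, and estimate $d(q,P)$ within a factor $O(\beta^2)$, using $O(\log N)$ of its updates per operation.
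\end{theorem}
\begin{proof}
Pad $P$ with extra points to size $k-1$. Give these points weights so large that every $\beta$-approximation contains them. Add one more extra point $y$ of weight $1$.

Let $q\notin P$ be a query and $\rho\le N$ a power of two. Insert $q$ with weight $w=\lceil(N/\rho)^z\rceil$, check whether $y$ is a center, and delete $q$. Placing the last center at $y$ costs $w\,d(q,P)^z$. Placing it at $q$ costs $N^z$, and no other choice is cheaper. So $y$ is a center if $d(q,P)<\rho/(2\beta)^{1/z}$, and it is not if $d(q,P)>\beta^{1/z}\rho$. The least $\rho$ for which $y$ is a center, or $N$ if there is none, is the desired estimate.
\end{proof}

Suppose the algorithm can also name the center of a given point, in an assignment of $\beta$-approximate cost. Ours can, with one ANN query. Then the reduction returns an actual neighbor: use $k$ heavy points and no $y$, insert $q$ with weight $1$, and ask for its center. In this form, dynamic clustering and dynamic ANN search are equivalent, up to a polynomial in the approximation, factors $\tO(1)$ in the time and the number of points, and the extra points of $U^+$.

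\appendix
\section{Proof of Lemma~\ref{lem:solver}}\label{app}
Assume $n>j$. Balls are taken in $Y$. Below, $f$ and $r$ run over powers of two in sufficiently large polynomial ranges.

\paragraph{Radii}
For each $f$ and $r$, draw $O(\log N)$ subsets of $Y$, each containing $y$ independently with probability $1-\exp(-w(y)r^z/f)$. A ball $B$ meets such a subset with probability $1-\exp(-w(B)r^z/f)$. Let $r_f(x)$ be the least $r$ such that, for at least half of the subsets, the ANN answer for $x$ is within $cr$. By Chernoff bounds,
\begin{equation}\label{eq:rad}
w\bigl(B(x,c\,r_f(x))\bigr)\,r_f(x)^z\ge f/3,\qquad\text{and}\qquad r_f(x)\le r\ \text{ whenever }\ w(B(x,r))r^z\ge f .
\end{equation}

\paragraph{The algorithm}
Scan the points by increasing $r_f$. Add $x$ to $S_f$ unless its ANN answer in the current $S_f$ is within $10c^3r_f(x)$. Distinct $s,s'\in S_f$ are more than $10c^2\max\{r_f(s),r_f(s')\}$ apart. Every $x$ has a point $s'\in S_f$ within $10c^3r_f(x)$ with $r_f(s')\le r_f(x)$. Comparing any $s\in S_f$ with this $s'$ gives
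\begin{equation}\label{eq:lip}
r_f(s)\le d(x,s)/(10c^2)+c\,r_f(x).
\end{equation}
For small $f$ we have $S_f=Y$, and for large $f$ we have $|S_f|=1$. Fix $f$ with $|S_{2f}|\le j<|S_f|$, and write $r_s=r_f(s)$. Choose $T_0\subseteq S_f$ of size exactly $j$ that contains the ANN answer in $S_f$ of each point of $S_{2f}$.

Output $T=\{\Core(P_s):s\in T_0\}$, where $P_s=B(s,cr_s)$. To compute these balls, query each point against the centers of $T_0$ with $r_s=r$, for each $r$. By the separation of $S_f$, a point of $P_s$ gets the answer $s$.

\paragraph{A bound for every cluster}
Let $O$ be optimal. Consider $o\in O$ whose cluster has weight $W>0$ and cost $E$, and let $\rho^z=(E+f)/W$. Half the weight of the cluster is within $2\rho$ of $o$; let $x$ be a point there. Then $w(B(x,4\rho))\ge W/2$, so $r_f(x),r_{2f}(x)\le8\rho$ by \eqref{eq:rad}.

Hence $x$ is within $80c^3\rho$ of both $S_f$ and $S_{2f}$. It follows that some $s\in T_0$ has $d(x,s)\lesssim\rho$, and $r_s\lesssim\rho$ by \eqref{eq:lip}. So $d(o,T)\lesssim\rho$, and the cluster costs $\lesssim E+f$ under $T$.

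\paragraph{Most clusters do not pay $f$}
The balls of radius $4cr_s$ around the points $s\in T_0$ are disjoint in $U$. Let $n_0$ be the number of $s\in T_0$ with $d(s,O)>2cr_s$. Each has $\cost(P_s,O)\ge f/3$ by \eqref{eq:rad}, so $n_0\le3\OPT_j/f$. Among the other points of $T_0$, let $n_1$ have exactly one center of $O$ within $4cr_s$, and call these centers \emph{private}. The remaining $n_2$ points have at least two. Then $n_1+2n_2\le j=n_0+n_1+n_2$, so $n_2\le n_0$. At most $j-n_1\le2n_0$ centers of $O$ are not private, and their terms $f$ sum to $O(\OPT_j)$.

Let $o$ be private to $s$. If $E\ge f$, its cluster costs $\lesssim E$ already. Otherwise $\rho^z<2f/W$. Applying \eqref{eq:lip} with $d(x,s)\le2\rho+2cr_s$ gives $r_s\lesssim\rho$. By \eqref{eq:rad}, $w(P_s)\gtrsim W$. All of $P_s$ lies in the cluster of $o$. So Markov's inequality and Lemma~\ref{lem:core} give
\[
d(\Core(P_s),o)^z\le4\cdot7^zE/w(P_s)\lesssim E/W,
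\]
and the cluster again costs $\lesssim E$. Summing over the clusters, $\cost(Y,T)\lesssim\OPT_j(Y)$. \qed
\end{document}
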